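\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title[Tuza's conjecture at large girth]{An asymptotically optimal bound for Tuza's conjecture on triangle families of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tuza conjectured that the triangles of a graph $G$ can be met by $2\nu(G)$ edges, where $\nu(G)$ is the largest number of edge-disjoint triangles. We prove that for every $\eps>0$ there is a $g$ such that $(2+\eps)\nu(G)$ edges suffice whenever the triangles of $G$ form no cycle of length at most $g$. No assumption is made on degrees, density or chromatic number, and the constant $2$ is best possible for every $g$. The main step is a dichotomy for red--blue colored triangle families of large girth: either a packing covers almost all blue edges, or some packing can be removed at a cost of $2+\eps$ edges per triangle.
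\end{abstract}
\maketitle

\section{Introduction}
Let $\tau(G)$ be the least number of edges meeting all triangles of a graph $G$, and let $\nu(G)$ be the largest number of edge-disjoint triangles. Tuza \cite{Tuza} conjectured that $\tau(G)\le2\nu(G)$. This is known for planar graphs \cite{Tuza}, $4$-colorable graphs \cite{LBT}, graphs of maximum average degree less than $7$ \cite{Puleo}, and random graphs \cite{BCD,KP}, among other classes. Krivelevich's fractional version \cite{Kriv} and the Haxell--Rödl theorem \cite{HR} give $\tau(G)\le2\nu(G)+o(|V(G)|^2)$, which is informative only for dense graphs.

For arbitrary graphs, Haxell \cite{Haxell} lowered the trivial factor $3$ to $66/23$. Yi \cite{Yi} reached $63/22$ by studying $2$-colorable families, in which each triangle has two blue edges and one red edge, and pointed out that $2$ is the best constant one could hope for in such families. Wang \cite{Wang} and Vuong \cite{Vuong} then obtained $165/59$ and $8/3$. These proofs use exchanges involving a few triangles at a time.

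In this paper we reach the conjectured constant, asymptotically, for all graphs whose triangles form no short cycles. Corollary \ref{main} states that $\tau\le(2+o(1))\nu$ as the girth of the triangle family tends to infinity, and the constant $2$ cannot be lowered, even for $2$-colorable families. It follows that a graph violating Tuza's inequality by a constant factor must contain $\Omega(\nu)$ edge-disjoint small dense subgraphs. We also obtain the constant $2+o(1)$ for sparse random subgraphs of arbitrary host graphs. We do not prove the conjecture itself, and we do not improve the constant for graphs with many short cycles of triangles.

\section{A dichotomy for colored triangle families}

We regard a triangle as a set of three edges. A \emph{packing} in a family $\F$ of triangles is an edge-disjoint subfamily, and $\nu(\F)$ and $\tau(\F)$ are defined as for graphs. A \emph{cycle} of length $k\ge3$ in $\F$ consists of distinct triangles $T_1,\dots,T_k$ and distinct edges $e_i\in T_i\cap T_{i+1}$, with indices modulo $k$. The \emph{girth} of $\F$ is the length of a shortest cycle. In this section all triangles belong to $\F$, and all edges lie in a triangle of $\F$.

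\begin{thm}\label{thm}
For every $0<\eps\le1/2$ there is a $g$ with the following property. Let $\F$ have girth greater than $g$, and color its edges red and blue so that no triangle is entirely blue. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] Some packing covers at least a $(1-\eps)$ fraction of the blue edges.
\item[(ii)] There are a nonempty packing $\R$ and an edge set $D$ with $|D|\le(2+\eps)|\R|$, such that $D$ contains the red edges of $\R$ and meets every triangle that shares an edge with a member of $\R$.
\end{enumerate}
\end{thm}

Outcome (ii) is a version of Puleo's reducible edge sets \cite{Puleo}. To find it, we take a packing that covers as many blue edges as possible and try to delete two edges from each of its triangles. Lemma \ref{dich} shows that this can be done, except at triangles that support a branching flow of exchanges. Lemmas \ref{routes} and \ref{noaug} show that the red edges of those triangles can be released at almost no cost, so we may treat them as unused and repeat.

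We first fix the setting. Suppose (i) fails. Recoloring blue edges red can only strengthen (ii), so we may assume that the set of blue edges is minimal subject to the failure of (i). Let $n$ be its size. A triangle is a \emph{single} or a \emph{double} if it has one or two blue edges, respectively. Let $\Q$ be a packing of singles and doubles covering the largest possible number of blue edges, and let $U$ be the set of uncovered blue edges. Then $\eps n<|U|<n$. By minimality, some packing covers at least $(1-\eps)|U|\ge\eps n/2$ edges of $U$. Hence
\begin{equation}\label{low}
\text{a set meeting all triangles that meet $U$ has at least $\eps n/4$ edges.}
\end{equation}
For a blue edge $z\notin U$, let $T_z$ be the triangle of $\Q$ containing $z$. If $T_z$ is a double, let $z^*$ be its other blue edge.

Choose an integer $b$ large in terms of $\eps$, and then an integer $t$ large in terms of $b$. Put
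\[
C=b^2,\qquad N_j=t^{10^{\,b+2-j}}\quad(1\le j\le b+1),\qquad g=100N_1^3 .
\]
Thus $N_j=N_{j+1}^{10}$, and every $N_j$ is a fixed power of $t$.

A \emph{walk} is a sequence of triangles in which consecutive members are distinct and share an edge, and no triangle is entered and left through the same edge. The \emph{distance} between two triangles is the least number of steps in a walk joining them. The edge--triangle incidence graph of at most $g$ triangles is a forest. So for walks of at most $g/10$ steps, and $r\le g/10$, we have:
\begin{enumerate}
\item[(W1)] a walk with $s$ steps joins triangles at distance $s$;
\item[(W2)] two walks from the same triangle whose last triangles are within distance $r$ agree except in their last $r$ steps.
\end{enumerate}

Let $\A$ be a family of singles and doubles outside $\Q$. A walk is \emph{alternating} if it alternates between $\A$ and $\Q$ and consecutive triangles share blue edges. It is \emph{augmenting} if its first triangle meets $U$, and every blue edge of its triangles either lies in $U$ or is shared by two consecutive triangles. Red edges are ignored in these definitions.

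A \emph{flow} on $\A$ is a pair of functions $f:\A\to[0,\infty)$ and $\varphi:\Q\to[0,C]$ such that, writing $f(e)=\sum_{A\ni e}f(A)$,
\[
f(e)\le C\ \text{ for red }e,\qquad f(z)=0\ \text{ for }z\in U,\qquad f(z)\le\varphi(T_z)\ \text{ for blue }z\notin U .
\]
Its \emph{leak} is $\sum_{z\notin U}(\varphi(T_z)-f(z))$, summed over blue edges. A triangle $A\in\A$ is \emph{heavy} if $f(A)\ge1$. A triangle $T\in\Q$ with $\varphi(T)\ge1$ is a \emph{fork} if it is a single, or if it has a blue edge $z$ such that $f(A)\le\varphi(T)-1$ for all doubles $A\in\A$ containing $z$. A triangle of $\Q$ is an \emph{anchor} if it is a fork, or is joined to a fork by an alternating walk having at most $b$ triangles of $\A$, all heavy. Every anchor $T$ has $\varphi(T)\ge1$.

The first lemma combines a layered search, as in matching algorithms, with linear programming duality.

\begin{lem}\label{dich}
For every $\A$ and every $N\ge1$, one of the following holds.
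\begin{enumerate}
\item[(a)] There are at least $n/b^2$ pairwise edge-disjoint augmenting walks, each with at most $4b$ triangles.
\item[(b)] There are a flow on $\A$ with leak at most $2n/N^2$, a subfamily $\R\subseteq\Q$ containing all non-anchors, a \emph{kept} blue edge in each member of $\R$, and an edge set $D$ with $|D|\le2|\R|+O(n/b)$, such that $D$ contains all unkept edges of $\R$ and meets every member of $\A$ that contains a kept edge or an edge of $U$.
\end{enumerate}
The implied constant is absolute.
\end{lem}
\begin{proof}
Suppose (a) fails. We construct $\R=\R_1\cup\R_2\cup\R_3$ in three steps. Whenever a triangle enters $\R$, its two unkept edges enter $D$. Only $O(n/b)$ other edges will enter $D$.

\emph{Step 1.} Take a maximal family of edge-disjoint augmenting walks with at most $4b$ triangles each. Put into $D$ their edges and the edges of all triangles of $\Q$ meeting them. This is at most $36n/b$ edges. Let $\A'$ consist of the members of $\A$ that avoid these edges. No augmenting walk with at most $4b$ triangles uses only $\A'$ and $\Q$.

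Let $K_0=U$. Obtain $K_{i+1}$ from $K_i$ by adding $z^*$ whenever $T_z$ is a double and some double in $\A'$ has blue edges $y,z$ with $y\in K_i$. Each edge of $K_i\setminus U$ is reached from $U$ by an alternating walk with at most $2i$ triangles. Fix $i<b$ with $|K_{i+1}\setminus K_i|\le n/b$. No member of $\A'$ has all its blue edges in $K_i$, and none joins $K_i$ to a single of $\Q$, since concatenating walks would then give a short augmenting walk. In particular, $z$ and $z^*$ are never both in $K_i$.

Let $\R_1$ consist of the triangles of $\Q$ meeting $K_i$, and keep their edges in $K_i$. Put into $D$ every $z$ with $z^*\in K_{i+1}\setminus K_i$. A member of $\A'$ containing $y\in K_i$ has a second blue edge $z$, and $z^*\in K_{i+1}$, so $z\in D$. Thus $D$ meets every member of $\A$ with a blue edge in $U$ or in a triangle of $\R_1$.

\emph{Step 2.} Let $\Q^\circ=\Q\setminus\R_1$, and let $\A^\circ$ consist of the members of $\A$ not yet met by $D$. In the rest of the proof, $z$ ranges over the blue edges of $\Q^\circ$. Among flows supported on $\A^\circ$ and $\Q^\circ$, choose one maximizing $\Psi(f)-N^2\cdot\mathrm{leak}$, where
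\[
\Psi(f)=\sum_z\min\Big\{2,\ \sum_{A\ni z}\min\{f(A),1\}\Big\}.
\]
The maximum lies in $[0,2n]$, so the leak is at most $2n/N^2$. Call $z$ \emph{unsaturated} if its term in $\Psi$ is less than $2$.

The objective is concave and piecewise linear. By duality, there are real numbers $h_z$ and nonnegative numbers $\pi_e$ ($e$ red) and $\pi_T$ ($T\in\Q^\circ$) such that our flow maximizes
\[
\Psi(f)+\sum_zh_z\big(\varphi(T_z)-f(z)\big)+\sum_e\pi_e\big(C-f(e)\big)+\sum_T\pi_T\big(C-\varphi(T)\big)
\]
over all nonnegative $f$ on $\A^\circ$ and $\varphi$ on $\Q^\circ$, with maximum at most $2n$. Evaluating at zero gives $\sum\pi_e+\sum\pi_T\le2n/C$. Increasing one variable gives
\begin{equation}\label{dual}
\sum_{z\in T}h_z\le\pi_T,\qquad \sum_{z\in A}h_z\ge\gamma_A-\sum_{e\in A}\pi_e ,
\end{equation}
where $\gamma_A=1$ if $A$ is not heavy and has an unsaturated blue edge, and $\gamma_A=0$ otherwise.

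Put into $D$ all red edges with $\pi_e>1/b$ and all edges of triangles with $\pi_T>1/b$. By averaging, choose $\theta\in[1/8,1/4]$ so that only $O(n/b)$ edges have $h_z\in(\theta-3/b,\theta]$, and put these into $D$ too. Suppose $\pi_T\le1/b$ and $T$ has an edge with $h_z>\theta$. By \eqref{dual}, $T$ is a double and $h_{z^*}<1/b-\theta$. Let $\R_2$ consist of these triangles, and keep $z^*$. Now
\begin{equation}\label{high}
\text{every $z$ with $h_z>\theta-3/b$ lies in $D$.}
\end{equation}
Suppose $A\in\A^\circ$ contains such a kept edge $z^*$ and has no red edge in $D$. Then $\sum_{y\in A}h_y\ge-2/b$. Hence $A$ has a second blue edge $y$, with $h_y>\theta-3/b$, and $D$ meets $A$.

\emph{Step 3.} If $T\in\Q^\circ$ is not a fork, then each of its blue edges is unsaturated and lies in at most one heavy triangle, which must be a double. Form a graph whose vertices are the non-forks of $\Q^\circ$ and whose edges are the heavy doubles joining two of them. Its components are paths and cycles, and singles are isolated. By orienting each component, choose a \emph{forward} blue edge in each vertex so that no edge of this graph contains two forward edges.

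Consider the components that contain a non-anchor. Let $\R_3$ consist of their triangles outside $\R_2$, and keep the forward edges. If a heavy double joins such a component to a fork, the component has more than $b$ vertices. There are therefore at most $2n/b$ such doubles. Put one edge of each into $D$.

All non-anchors now belong to $\R$. Suppose that $A\in\A^\circ$ avoids $D$ and contains a kept edge $z$ of $\R_3$. Then $h_z\le\theta$. If $A$ is not heavy, \eqref{dual} gives $\sum_{y\in A}h_y\ge1-2/b$, so $A$ has a second blue edge $y$ with $h_y>\theta$. This contradicts \eqref{high}. If $A$ is heavy, its second blue edge $y$ is a non-forward edge in the same component. Then $y$ is an unkept edge of $\R$ or a kept edge of $\R_2$. In both cases $D$ meets $A$, a contradiction.
\end{proof}

Next we use a flow with leak at most $2n/N^2$ to run a random walk, where $N=N_j$ for some $j$. Start at a blue edge $z$ of an anchor. A \emph{move} from a blue edge $y$ chooses $A\ni y$ with probability $f(A)/\varphi(T_y)$, and fails with the remaining probability. If $A$ is a single, stop. Otherwise, enter the triangle of $\Q$ containing the other blue edge $y'$ of $A$. Stop if this is the $N$th time an anchor has been entered, or if the triangle is a single. Otherwise move from $(y')^*$.

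A \emph{route} $P$ is an outcome that stops without failure after at most $N^2$ moves. Let $p(P)$ be its probability and $w(P)=\varphi(T_z)p(P)$ its \emph{weight}. If $P$ stops on entering its $N$th anchor through $y'$, then its \emph{ends} are $z$ and $y'$. Otherwise its only end is $z$. The anchors containing the ends are not regarded as triangles of $P$. The weight of a two-ended route is the product of $f$ over its triangles in $\A$, divided by the product of $\varphi$ over its triangles in $\Q$. So its reverse is a route of the same weight. By (W1), its two end anchors are at distance at least $2N$. Let $m_z$ be the total probability of the routes starting at $z$.

\begin{lem}\label{routes}
There is a constant $c=c(b)>0$ such that the following hold.
\begin{enumerate}
\item[(a)] $\sum_z\varphi(T_z)(1-m_z)\le(C+2)n/N$, summed over the blue edges of anchors.
\item[(b)] Summing $w(P)$ over all pairs $(P,A)$ with $A\in\A$ on the route $P$ gives at most $CNn$. Restricting to triangles $A$ containing a given edge gives at most $2CN$.
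\item[(c)] For every starting edge $z$, triangle $S$ and $r\le N$, the two-ended routes from $z$ whose last anchor is within distance $r$ of $S$ have total probability at most $c^{-1}e^{-c(N-2r)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mu(y)$ be the expected number of moves attempted from $y$, summed over starting edges $z$ with weights $\varphi(T_z)$. Consider an initial segment that is about to move from $y$ after entering $i$ anchors, where $0\le i<N$. Its weight is $\varphi(T_y)$ times the probability that moves from $y^*$ retrace it backwards. (For the empty segment this probability is $1$.) The reversed segment ends at its $(i+1)$st anchor, counting $T_y$ if that is an anchor. For fixed $i$ these events are disjoint. Hence $\mu(y)\le N\varphi(T_y)$.

It follows that failures have total weight at most $N\cdot\mathrm{leak}\le2n/N$. Also $\sum_y\mu(y)\le CNn$, so outcomes with more than $N^2$ moves have weight at most $Cn/N$. This proves (a) and the first part of (b). The second part follows because each $A$ is chosen with total weight at most $2Nf(A)$.

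For (c), consider an initial segment $T_0,A_1,T_1,\dots,A_s,T_s$. Call $f(A_i)/\varphi(T_{i-1})$ and $f(A_i)/\varphi(T_i)$ the \emph{shares} of $A_i$. They are at most $1$. The square of the probability of the segment is $\varphi(T_s)/\varphi(T_0)\le C$ times the product of all its shares.

Let $T_i$ be an anchor with $b<i<s-b$, and follow its heavy walk towards a fork. Either this walk departs from the segment at some blue edge, or the fork is an interior triangle of the segment. In both cases some $A_{i'}$ with $|i'-i|\le b+1$ has a share of at most $1-1/C$. So a segment containing $k$ anchors has probability at most $c_1^{-1}e^{-c_1k}$, for some $c_1=c_1(b)>0$. By (W2), all routes in (c) extend one segment with at least $N-2r-1$ anchors.
\end{proof}

We now apply Lemma \ref{dich} at \emph{levels} $j=1,\dots,b+1$. Let $\Q_0=\Q$. At level $j$, let $\A_j$ consist of the singles and doubles outside $\Q$ that share no red edge with a member of $\Q_{j-1}$, and apply the lemma to $\A_j$ with $N=N_j$. If (b) holds, obtain $\Q_j$ by removing from $\Q_{j-1}$ the anchors of this level. We say that the removed triangles have \emph{rank} $j$. A triangle of $\Q$ that shares a red edge with a member of $\A_j$ has rank less than $j$.

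\begin{lem}\label{noaug}
If outcome (b) of Lemma \ref{dich} holds at all levels below $k$, then outcome (a) fails at level $k$.
\end{lem}
\begin{proof}
Suppose that the augmenting walks of (a) exist at level $k$. We will construct a packing covering more blue edges than $\Q$. The plan is to use a random few of these walks, remove the triangles of $\Q$ whose red edges they need, and cover the exposed blue edges by routes. These routes need red edges of lower rank, so we repeat.

\emph{Diagrams.} A \emph{piece} is a tree whose nodes are copies of triangles. There are three kinds.
\begin{itemize}
\item A \emph{seed} is a copy of one of the augmenting walks.
\item A \emph{connector} of level $j<k$ is a copy of a route of level $j$.
\item A \emph{spare} of level $j<k$ is one copy of an anchor of level $j$.
\end{itemize}
In a seed or connector, whenever a red edge of a triangle outside $\Q$ lies in some $T\in\Q$, we attach a new copy of $T$ to that node, as part of the piece. Attached copies of rank $j$ and spares of level $j$ are the \emph{open nodes} of level $j$. Their blue edges are \emph{sockets}. A connector of level $j$ is \emph{plugged}, at each of its ends, into a socket of level $j$ that is a copy of that end. This joins it to the corresponding open node. A \emph{diagram} is a set of pieces in which every connector is plugged and no socket is used twice. The \emph{lineage} of a piece, or of one of its nodes, consists of that piece and the lineages of the pieces it is plugged into.

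Every join in a diagram connects a triangle in $\Q$ to a triangle outside $\Q$ through a common edge, and the joins at one node use different edges. Thus paths in a diagram are walks. By (W1),
\begin{equation}\label{tree}
\text{nodes at distance $s\le4N_1^3$ in a diagram are copies of triangles at distance $s$.}
\end{equation}

We define random diagrams $\mathcal D_k,\dots,\mathcal D_1$. Every piece that might occur, specified together with the sockets it would use, has its own independent coin. A piece and its nodes are \emph{alive} if all coins in its lineage come up heads. Every piece of the diagram will be alive, though not conversely. Put
\[
\sigma_k=4be^{-t},\qquad\sigma_j=17CN_j^3\sigma_{j+1},
\]
so that $\sigma_j=e^{-t}t^{O_b(1)}$. We will ensure the following for $\mathcal D_j$.
\begin{enumerate}
\item[(P1)] Each possible node is joined to every node of its lineage by a path of at most $N_j^3$ steps.
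\item[(P2)] The expected number of alive copies of triangles outside $\Q$ is at most $\sigma_jn$. The expected number containing any given edge is at most $\sigma_j$.
\item[(P3)] The expectation $v_j$ of the number of seeds minus the number of unused sockets of level at least $j$ satisfies $v_j\ge\sigma_jn/N_j^3$.
\end{enumerate}
For $\mathcal D_k$, include each seed independently with probability $e^{-t}$. There are between $n/b^2$ and $n$ seeds, so all three properties hold.

\emph{Construction of $\mathcal D_j$.} Write $N=N_j$, $\sigma=\sigma_{j+1}$, $r=N_{j+1}^3$ and $\rho=2N\sigma$. Use the flow and routes of level $j$. Let $\kappa$ be the bound in Lemma \ref{routes}(c) for distance $2r$. Since $N=N_{j+1}^{10}$ and $t$ is large, we have $\kappa\le e^{-3t}$, and therefore $\kappa/\rho\le1/N$.

Take the union of $N$ independent \emph{runs} of $\mathcal D_{j+1}$. By (P2), a given triangle has at most $2\sigma$ alive attached copies per run in expectation. For each anchor $T$, independently add a spare with the probability that makes the number $X_T$ of open copies of $T$ of level $j$ in the diagram satisfy
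\[
\E X_T=\rho\varphi(T).
\]
This is possible because $2N\sigma\le\rho\varphi(T)\le1$. The expected number of alive open copies of $T$ of level $j$ is at most $2\rho\varphi(T)$.

Now toss the coins of the connectors. A two-ended route $P$ between anchors $T$ and $T'$, identified with its reverse, gets one coin for each pair of sockets at its ends. This coin shows heads with probability
\[
\frac{Nw(P)}{\rho\varphi(T)\varphi(T')}\le\frac{N\kappa}{\rho}\le1 .
\]
A one-ended route $P$ gets $N$ coins for each socket at its end, each showing heads with probability $p(P)$.

Let $H$ be the graph on the level-$j$ sockets of the diagram whose edges are the connectors showing heads. A one-ended connector is represented by an edge to a new private vertex. By (W2), $H$ is simple. Choose a matching of $H$ covering as many sockets as possible, and add its connectors. This defines $\mathcal D_j$.

Property (P1) holds because $r+2N^2+2\le N^3$. The end anchors of a two-ended route are more than $2r$ apart, so open nodes at its ends have disjoint lineages and are alive independently. Hence each route $P$ has at most $4N\rho\,w(P)$ alive connectors in expectation. Lemma \ref{routes}(b) gives (P2), since $N\sigma+8CN^2\rho\le\sigma_j$.

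\emph{Few sockets remain unused.} Given the sockets, the degree in $H$ of a socket at $z\in T$ is a sum of independent indicators with mean $Nd_z$, where
\[
d_z=\sum_{P\text{ one-ended}}p(P)+\sum_{P\text{ two-ended}}\frac{p(P)X_{T'(P)}}{\rho\varphi(T'(P))}.
\]
Here $P$ starts at $z$, and $T'(P)$ is its last anchor. Thus $\E d_z=m_z$. Call each run and each spare coin a \emph{source}. The sources are independent. Write $X_T^s$ for the contribution of source $s$ to $X_T$, and $d_z^s$ for its contribution to the second sum.

The spares contribute at most $\kappa/\rho$ to $\operatorname{Var}d_z$. For a run $s$, counting all alive open nodes in $d_z^s$ gives expectation at most $2\sigma/\rho=1/N$. Expand $\E(d_z^s)^2$ as a sum over pairs of open nodes. Pairs with disjoint lineages contribute at most $1/N^2$. By (P1) and \eqref{tree}, the nodes of the diagram whose lineages meet that of a given node are copies of distinct triangles within distance $2r$ of it. Together they contribute at most $\kappa/\rho$ to $d_z^s$. So $\E(d_z^s)^2\le1/N^2+\kappa/(N\rho)$, and
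\[
\operatorname{Var}d_z\le1/N+2\kappa/\rho\le3/N .
\]

For a run $s$, the nodes counted by $X_T^s$ and by $d_z^s$ are more than $2r$ apart. Their lineages are disjoint, so $\E[X_T^sd_z^s]\le2\sigma/N$. The spare of $T$ contributes nothing to $d_z$. Separating each source from the others, we obtain
\[
\E\big[X_T|d_z-m_z|\big]\le\sum_s\Big(\E X_T^s\big(\sqrt{3/N}+\E d_z^s\big)+\E[X_T^sd_z^s]\Big)=O_b(\rho N^{-1/2}).
\]
Together with Lemma \ref{routes}(a) and $\sqrt{d_z}\le1+|d_z-m_z|$, this gives, summing over sockets $\alpha$ of level $j$,
\begin{align*}
\E\sum_\alpha|\deg\alpha-N|&\le\sum_z\E\Big[X_{T_z}\big(\sqrt{Nd_z}+N|d_z-m_z|+N(1-m_z)\big)\Big]\\
&=O_b(\rho nN^{1/2}).
\end{align*}

Delete excess edges from $H$ until its maximum degree is at most $N$. The sum of the socket degrees is then at least $\sum_\alpha(N-2|\deg\alpha-N|)$. By Vizing's theorem \cite{Vizing}, the remaining edges split into $N+1$ matchings. One of them misses at most $\sum_\alpha(1+2|\deg\alpha-N|)/(N+1)$ sockets. The expected number of sockets is at most $\rho Cn$, so
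\[
v_j\ge Nv_{j+1}-O_b(\rho nN^{-1/2})\ge\frac{N\sigma n}{N_{j+1}^3}-O_b(N^{1/2}\sigma n)\ge\frac{N\sigma n}{2N_{j+1}^3}\ge\frac{\sigma_jn}{N^3}.
\]
This proves (P3).

\emph{The improved packing.} A \emph{clash} in $\mathcal D_1$ is a pair of nodes that are copies of triangles outside $\Q$ with a common edge. By (P1) and \eqref{tree}, two such nodes with intersecting lineages are at even distance at least $2$ in $\F$, and so do not clash. Clashing nodes therefore have disjoint lineages. By (P2), the expected number of clashes is at most $3\sigma_1^2n$. Since $\sigma_1N_1^3<1/6$, (P3) gives an outcome in which
\[
\#\text{seeds}-\#\text{unused sockets}-2\cdot\#\text{clashes}>0 .
\]
Remove from $\Q$ every triangle having a copy in this diagram. Insert the other triangles of the diagram, discarding one node from each clash. Every triangle of $\Q$ that meets an inserted triangle has been removed, so the result is a packing.

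Count blue edges with multiplicity. The augmenting walk of a seed gains at least one. An open node loses its sockets, and the route of a connector regains exactly the sockets it uses. A discarded node loses at most two. The new packing thus covers more blue edges than $\Q$, a contradiction.
\end{proof}

We are ready to deduce Theorem \ref{thm}.
\begin{proof}[Proof of Theorem \ref{thm}]
By Lemmas \ref{dich} and \ref{noaug}, outcome (b) holds at all $b+1$ levels. As $|\Q|\le n$, there is a level $j$ with at most $n/b$ triangles of rank $j$. Take $\R$ and $D$ from that level, and add to $D$ the red edges of the triangles of rank $j$. Now $D$ contains all red edges of $\Q_{j-1}$, and $|D|\le2|\R|+c_0n/b$ for an absolute constant $c_0$.

A triangle containing a kept edge or an edge of $U$ belongs to $\R$, belongs to $\A_j$, or shares a red edge with a member of $\Q_{j-1}$. In each case it meets $D$. Since $D$ also contains the unkept edges of $\R$, it meets every triangle sharing an edge with a member of $\R$. Moreover, $|D|\ge\eps n/4$ by \eqref{low}. Choose $b$ so that $c_0/b\le\eps^2/16$. Then $|\R|\ge\eps n/16$, and hence $|D|\le(2+\eps)|\R|$. This is (ii).
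\end{proof}

\section{An asymptotically optimal bound on Tuza's conjecture}

To pass to uncolored families, we color the edges by a large cut, a device also used in \cite{Kriv,Haxell}. The triangles that cross the cut form a $2$-colorable family in the sense of \cite{Yi}.

\begin{cor}\label{main}
For every $\eps>0$ there is a $g=g(\eps)$ such that every triangle family $\F$ of girth greater than $g$ satisfies
\[
\tau(\F)\le(2+\eps)\nu(\F).
\]
For no value of $g$ can $2+\eps$ be replaced by a constant less than $2$, even when $\F$ is $2$-colorable and consists of all triangles of a graph.
\end{cor}
\begin{proof}
Assume $\eps\le1$, take $g$ from Theorem \ref{thm} for $\eps/4$, and let $\F$ be a counterexample with the fewest triangles. Split the vertices into two parts so that at least half of the edges of $\F$ cross. Color the crossing edges blue and the others red, and let $n$ be the number of blue edges. The red edges meet every triangle, so $\tau(\F)\le n$.

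If (i) holds, then $2\nu(\F)\ge(1-\eps/4)n$, which gives $\tau(\F)\le(2+\eps)\nu(\F)$. If (ii) holds, let $\F'$ consist of the triangles avoiding $D$. They are edge-disjoint from $\R$, so $\nu(\F')\le\nu(\F)-|\R|$. By minimality,
\[
\tau(\F)\le|D|+(2+\eps)\nu(\F')\le(2+\eps)\nu(\F).
\]
Both cases contradict the choice of $\F$.

For sharpness we use the construction behind the $K_4$-free examples of Haxell, Kostochka and Thomassé \cite{HKT}. For all $g\ge3$ and $\delta>0$, Erdős \cite{Erdos} showed that some graph $L$ has girth greater than $g$ and independence number at most $\delta|V(L)|$. Join a new vertex to all of $L$, and color the new edges blue and the edges of $L$ red. The triangles of the resulting graph $G$ form a $2$-colorable family whose cycles correspond to the cycles of $L$. Here $\nu(G)$ is the matching number of $L$, and $\tau(G)$ is its vertex cover number. Hence $\tau(G)\ge(1-\delta)|V(L)|\ge2(1-\delta)\nu(G)$.
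\end{proof}

A shortest cycle of triangles, of length $k$, has $2k$ distinct edges, since any further coincidence would give a shorter cycle. It spans at most $k+1$ vertices, because each triangle after the first adds at most one vertex and the last adds none. This yields a statement about all graphs.

\begin{cor}\label{all}
Let $g=g(\eps)$. Call a graph \emph{small and dense} if it has $v$ vertices and exactly $2v-2$ edges for some $4\le v\le g+1$. If $G$ has at most $s$ edge-disjoint small dense subgraphs, then
\[
\tau(G)\le(2+\eps)\nu(G)+2gs .
\]
\end{cor}
\begin{proof}
Delete the edges of a maximal edge-disjoint collection of small dense subgraphs. This removes at most $2gs$ edges. By the preceding observation, the remaining triangles have girth greater than $g$, so Corollary \ref{main} applies.
\end{proof}

Let $G_p$ be obtained from $G$ by retaining each edge independently with probability $p$. For $G=K_n$, the exact inequality holds with high probability \cite{BCD,KP}, and the delicate range is the one where an edge lies in boundedly many triangles on average. In that range, and somewhat beyond it, we get the asymptotic inequality for every host.

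\begin{cor}\label{random}
For every $\eps>0$ there are $\delta,p_0>0$ such that, if $0<p\le p_0$ and every edge of $G$ lies in at most $p^{-2-\delta}$ triangles, then $\E\tau(G_p)\le(2+\eps)\E\nu(G_p)$.
\end{cor}
\begin{proof}
Let $g=g(\eps/2)$, $\delta=1/(2g)$ and $d=p^{-2-\delta}$, and suppose $G$ has $m$ triangles. Mark each triangle of $G_p$ with probability $q=p^\delta/6$. The marked triangles that share no edge with another marked triangle form a packing. Thus
\[
\E\nu(G_p)\ge mp^3q(1-3dp^2q)=mp^{3+\delta}/12 .
\]
The graph $G$ has $O_g(md^{k-2})$ cycles of $k\le g$ triangles, since the last triangle is determined by two of its edges. So the expected number of cycles in $G_p$ having length $k\le g$ and $2k$ distinct edges is $O_g(mp^{4-\delta(k-2)})$. Summed over $k$, this is $O_g(p^{1/2})\,\E\nu(G_p)$. Delete one edge from each such cycle and apply Corollary \ref{main}.
\end{proof}

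The proof gives $g(\eps)\le\exp\exp(O(\eps^{-2}))$, and we have not tried to optimize this. Some girth assumption is needed in Theorem \ref{thm}: for $\eps<1/2$, both outcomes fail for $K_4$ with a blue perfect matching. A natural next step is therefore a version of the dichotomy that allows such configurations. By Corollary \ref{all}, small dense subgraphs are the only remaining obstacle to the constant $2$.

\section*{Disclosure of AI use}
The results and the text of this article were produced by an AI system. The proofs have not been formally verified.

\end{document}
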